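\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathfrak{sl}_2(\R)}
\newcommand{\bq}{\mathbf{q}}

\title[Local integrability and a discrete Bertrand theorem]{Local integrability and a Bertrand theorem for the discrete-time systems with $\Sl$ coalgebra symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the discrete-time systems in quasi-standard form with $\Sl$ coalgebra symmetry near a single elliptic circular orbit. Suppose that the force is single-valued outside a polar set, for instance entire or meromorphic. Then a local non-flat smooth invariant, or just a family of invariant curves, exists only for the oscillator, McMillan and Painlev\'e~I families. For an arbitrary analytic force we prove a discrete Bertrand theorem: only the oscillator is maximally superintegrable. In particular, the Kepler--Coulomb system has no maximally superintegrable discretisation in this class.
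\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the integrability of discrete-time systems in $N$ degrees of freedom with $\Sl$ coalgebra symmetry, in the sense of \cite{GLT}. We show that, for a large class of forces, integrability near one circular orbit forces the system into an explicit list. No algebraic form is prescribed for the invariant, and the existence of invariant curves is enough. We also find the maximally superintegrable cases among all analytic forces.

A system is in \emph{quasi-standard form} if its discrete Lagrangian is $\sum_k\Lambda_k(q_k(t)q_k(t+h))-V$, where $V$ depends only on $\bq(t)$. Gubbiotti and Latini \cite[Theorem 3.1]{GL} proved that coalgebra symmetry requires $V=V(\bq^2)$ and leads to the symplectic map $\varphi_h$ given by
\begin{equation}\label{eq:map}
\begin{aligned}
q_k(t+h)\sqrt{1-\frac{b_k}{q_k^2(t)q_k^2(t+h)}}+p_k(t)&=F(\bq^2(t))\,q_k(t),\\
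q_k(t)\sqrt{1-\frac{b_k}{q_k^2(t)q_k^2(t+h)}}&=p_k(t+h).
\end{aligned}
\end{equation}
We call the arbitrary function $F=2V'$ the \emph{force}. When all $b_k$ vanish, \eqref{eq:map} is the radial standard map $\bq(t+h)+\bq(t-h)=F(\bq^2(t))\,\bq(t)$. The generators
\[
J_-=\sum_kq_k^2,\qquad J_3=\sum_kq_kp_k,\qquad J_+=\sum_k\Bigl(p_k^2+\frac{b_k}{q_k^2}\Bigr)
\]
evolve under the \emph{associated system}
\begin{equation}\label{eq:assoc}
(J_+,J_-,J_3)\mapsto\bigl(J_-,\;J_+-2FJ_3+F^2J_-,\;FJ_--J_3\bigr),\qquad F=F(J_-),
\end{equation}
which preserves the Casimir function $C=J_+J_--J_3^2$.

\begin{remark}
In statements about $\varphi_h$ we take $N\ge2$ and $b_k\ge0$. If $b_k=0$, then $(q_k,p_k)$ ranges over $\R^2$. If $b_k>0$, we take $q_k>0$ and give the root the sign of $Fq_k-p_k$, which makes $\varphi_h$ analytic. The associated system does not depend on $N$ or on the $b_k$.
\end{remark}

We use the usual terminology. The map $\varphi_h$ is
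\begin{itemize}
\item \emph{Liouville integrable} if it has $N$ independent invariants in involution;
\item \emph{quasi-maximally superintegrable} (QMS) if it is Liouville integrable and has $2N-2$ independent invariants;
\item \emph{maximally superintegrable} (MS) if it is Liouville integrable and has $2N-1$ of them.
\end{itemize}

The coalgebra supplies $2N-3$ invariants for every $F$, and one more invariant of \eqref{eq:assoc} makes $\varphi_h$ QMS. In \cite{GL} the forces with a polynomial invariant of degree at most three were found. They include the McMillan-type maps of McLachlan and Suris \cite{McL,Sur94} and a vector Painlev\'e~I map from \cite{GLT}. The authors reported that degrees four and five give nothing new, and conjectured that their list is complete. They also asked whether the Kepler--Coulomb system has a coalgebraic discretisation that keeps the Laplace--Runge--Lenz vector.

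The related classifications in \cite{Sur89,McL,DG} also fix the form of the invariant in advance. Without such an ansatz the problem is of the same type as Birkhoff's conjecture on billiards, whose near-boundary version was recently announced in \cite{OAI}. For periodic standard maps, Fierobe and Tsodikovich \cite{FT} proved rigidity for small perturbations of Suris potentials of small eccentricity. Our results need no closeness to an integrable case.

Several ideas below are borrowed. The resonance obstruction is Poincar\'e's. Global continuation of invariant manifolds was used as an obstruction by Ushiki \cite{Ush}, and potential theory in a parameter was applied to normal forms by P\'erez-Marco \cite{PM}. The growth estimate and the count of poles follow the approach to difference equations of \cite{AHH,Hal}. What lets us combine them is that the Casimir is a free parameter, which moves the multiplier of the circular orbit across the unit circle once it is made complex.

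The paper is organised as follows. In Section~\ref{sec:sl2} we separate the radial and angular motions. Section~\ref{sec:class} contains the classification of the locally integrable systems, Theorem~\ref{thm:main}. In Section~\ref{sec:ms} we prove the Bertrand theorem, Theorem~\ref{thm:bertrand}. Section~\ref{sec:power} treats the power-law forces, some of which are multivalued. Section~\ref{sec:concl} sums up and states what remains open.

\section{The $\Sl$ symmetry and the circular orbits}\label{sec:sl2}

Put $x=J_-$, $z=J_3$ and $g(x)=xF(x)$. On a level set of $C$, the orbits of \eqref{eq:assoc} satisfy
\begin{equation}\label{eq:rec}
z_n+z_{n+1}=g(x_n),\qquad x_{n-1}x_n=z_n^2+C.
\end{equation}
This planar map preserves $dx\wedge dz/x$. The point $P_a=(a,g(a)/2)$ is fixed when $C=C_a:=a^2-g(a)^2/4$. The trace of the linearisation at $P_a$ is $\rho(a)-2$, where
\[
\rho(a)=\frac{g(a)g'(a)}{a}=F(a)^2+aF(a)F'(a).
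\]

\begin{definition}
A number $a>0$ is an \emph{elliptic value} if $F$ is real-analytic near $a$, $|F(a)|<2$ and $0<\rho(a)<4$. We then define $\omega,\Theta\in(0,\pi)$ and $\lambda$ by
\[
\rho=2+2\cos\omega,\qquad F(a)=2\cos\Theta,\qquad\lambda=e^{i\omega}.
\]
\end{definition}

At an elliptic value $C_a>0$ and $dC_a/da=a(4-\rho)/2>0$. Hence $(x,z,a)$ are local coordinates on $\Sl$. In them, \eqref{eq:assoc} is an analytic family of planar maps $T_a$, with fixed points $P_a$ and multipliers $\lambda^{\pm1}$.

To recover $\varphi_h$, let
\[
S_k=\begin{pmatrix}q_k^2&q_kp_k\\q_kp_k&p_k^2+b_k/q_k^2\end{pmatrix},\qquad
M=\begin{pmatrix}F(x)&-1\\1&0\end{pmatrix}.
\]
The group $SL_2(\R)$ acts on the phase space: linearly on $(q_k,p_k)^{\mathsf T}$ if $b_k=0$, and by $S_k\mapsto AS_kA^{\mathsf T}$ if $b_k>0$. The generators $J_\pm,J_3$ are the Hamiltonians of this action, and \eqref{eq:map} says that $\varphi_h$ acts by the matrix $M$.

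Where $C>0$, put $L=\sqrt C$ and write
\[
\sum_kS_k=L\,BB^{\mathsf T},\qquad B=\frac1{\sqrt{xL}}\begin{pmatrix}x&0\\z&L\end{pmatrix}.
\]
Applying $B^{-1}$ to a point of the phase space gives a point $\eta$ of
\[
\mathcal A=\{J_+=J_->0,\ J_3=0\}.
\]
This set is invariant under the rotations $R_\vartheta\in SO(2)$. It is a manifold of dimension $2N-2$, since $\{J_3,J_+-J_-\}\neq0$ on it. Thus $(x,z,\eta)$ are analytic coordinates, and $L$ is a function of $\eta$. If primes denote the next iterate, $B'^{-1}MB$ is a rotation with first row $(z',-L)/\sqrt{xx'}$. Therefore
\begin{equation}\label{eq:skew}
\varphi_h(x,z,\eta)=(x',z',R_\theta\eta),\qquad\theta=\operatorname{arccot}(z'/L).
\end{equation}
At $P_a$ we have $\theta=\Theta(a)$.

An \emph{elliptic circular orbit} is a set $\{P_a\}\times SO(2)\eta$, where $a$ is an elliptic value and $L(\eta)^2=C_a$. When all $b_k$ vanish, it consists of motions on a circle of radius $\sqrt a$.

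Let $K$ be an analytic invariant of $\varphi_h$ near such an orbit. Since $C$ is analytic and non-constant, $dL\neq0$ on a dense open subset of $\mathcal A$. Through each nearby point of this subset there is an analytic curve $\eta(a)$ with $L(\eta(a))^2=C_a$. Expanding along the rotations and using \eqref{eq:skew}, we get
\begin{equation}\label{eq:fourier}
K(x,z,R_\vartheta\eta(a))=\sum_{n\in\Z}K_n(x,z,a)e^{in\vartheta},\qquad e^{in\theta}\,K_n\circ T_a=K_n .
\end{equation}

\section{Classification results}\label{sec:class}

A set is \emph{polar} if it has zero logarithmic capacity; every countable set is polar. We call $F$ \emph{single-valued} if it continues holomorphically to $\C\setminus E$ for some closed polar set $E$. All entire and meromorphic forces are of this kind.

\begin{theorem}\label{thm:main}
Let $F$ be single-valued and let $a_0$ be an elliptic value. The following are equivalent.
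\begin{enumerate}
\item[(i)] For some real constants $\kappa,\nu,\tau$,
\begin{equation}\label{eq:list}
F(x)=\frac{\kappa}{1-\nu x}\qquad\text{or}\qquad F(x)=\pm1+\frac{\tau}{x}.
\end{equation}
\item[(ii)] The system \eqref{eq:assoc} has a polynomial invariant independent of $C$.
\item[(iii)] In a neighbourhood of $(P_{a_0},a_0)$, the system \eqref{eq:assoc} has an invariant $I$ of one of two kinds: a quotient of real-analytic functions with $dI\wedge dC\not\equiv0$, or a $C^\infty$ function for which $dI\wedge dC$ is not flat at $(P_{a_0},a_0)$.
\item[(iv)] Every point $(x,z,a)$ near $(P_{a_0},a_0)$ with $(x,z)\ne P_a$ lies on a closed $T_a$-invariant curve that meets each ray from $P_a$ exactly once.
\end{enumerate}
\end{theorem}

\begin{remark}
In (iv) no regularity across the curves is required. The oscillator is the case $\nu=0$ of \eqref{eq:list}. The list in \cite{GL} also contains $F=\tau/x$, which has $\rho\equiv0$ and so has no elliptic value. Ellipticity is the natural setting for a local statement, because near a hyperbolic fixed point every analytic area-preserving planar map has an analytic invariant \cite{Mos}.
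\end{remark}

The proof uses four lemmas. The first two hold for every analytic force. They involve the following condition on an interval $\mathcal J$ of elliptic values.
\begin{enumerate}
\item[(R)] For every $a_*\in\mathcal J$ and $\ell\ge1$ there is a dense set of directions $e$ with this property: if $s,s'>0$ and $|a-a_*|$ are small and $T_a^\ell(P_a+se)=P_a+s'e$, then $s'=s$.
\end{enumerate}

\begin{lemma}\label{lem:R}
Suppose that $\omega$ is not constant and that \textup{(iii)} or \textup{(iv)} holds. Then there is an open interval $\mathcal J$ of elliptic values on which $\omega'\neq0$ and \textup{(R)} holds.
\end{lemma}

\begin{proof}
The zeros of $\omega'$ are isolated, and (iv) clearly implies (R) near $a_0$.

Assume (iii) and write $I=I_1/I_2$. In the smooth case take $I_2=1$ and subtract $I(P_a,a)$ from $I$. Non-flatness then ensures that some Taylor coefficient of $I$ in $(x,z)$ at $P_a$ is non-zero for some $a$ close to $a_0$.

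In both cases we can choose $\mathcal J$ so that $\omega'\ne0$ and the lowest homogeneous parts $A_{1,a},A_{2,a}$ of $I_1,I_2$ at $P_a$ have constant degrees. Let $d$ be the difference of these degrees. The quotient $A_{1,a}/A_{2,a}$ is invariant under $DT_a(P_a)$. When $\lambda$ is not a root of unity, this gives
\[
A_{1,a}/A_{2,a}=c(a)\,Q_a^{d/2},\qquad c(a)\ne0,
\]
where $Q_a$ is an invariant positive quadratic form depending analytically on $a$. By continuity the formula holds on all of $\mathcal J$.

The case $d=0$ can occur only for a quotient of analytic functions. We then replace $I$ by $I-c(a)$, which is not identically zero, and shrink $\mathcal J$ again. So we may assume that $d\neq0$.

If $A_{2,a_*}(e)\neq0$, then $I(P_a+se)$ is $s^d$ times a smooth function that does not vanish near $(s,a)=(0,a_*)$. It is therefore strictly monotone for small $s>0$, and (R) follows.
\end{proof}

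\begin{lemma}\label{lem:curve}
Suppose that $\omega'\neq0$ and \textup{(R)} holds on $\mathcal J$. Then there are a complex disc $U$ centred on $\mathcal J$ and functions $X,Z$, holomorphic for $a\in U$ and $|\zeta|<\varepsilon$, such that $X=a+\zeta+O(\zeta^2)$ and
\begin{equation}\label{eq:XZ}
Z(\zeta)+Z(\lambda\zeta)=g(X(\zeta)),\qquad X(\zeta/\lambda)X(\zeta)=Z(\zeta)^2+C_a.
\end{equation}
Moreover, $|\lambda(a)|\ne1$ for all non-real $a\in U$.
\end{lemma}

\begin{proof}
\emph{Step 1: normal form.} We claim that for every $k\geq2$ there is a complex coordinate $u$ centred at $P_a$, depending analytically on $a\in\mathcal J$, in which the invariant area is a multiple of the standard one and
\[
T_a(u)=u\exp\bigl(i\omega_k(|u|^2,a)\bigr)+O(|u|^k),
\]
with $\omega_k$ real. For $k=2$ this is linear algebra in the canonical variables $(\log x,z)$.

Suppose the claim holds for $k$. Up to $O(|u|^{k+1})$, the map $T_a$ is the displayed twist map composed with the time-one flow of a real Hamiltonian
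\[
H=\sum_{j+l=k+1}h_{jl}(a)u^j\bar u^l .
\]
The term with $j=l$ can be absorbed in $\omega_k$. The others are removed by the flow of a Hamiltonian with coefficients $h_{jl}/(\lambda^{j-l}-1)$. Since $\omega'\ne0$, the zeros of these denominators are simple. So it suffices to prove that $h_{jl}(a_*)=0$ whenever $j\neq l$ and $\lambda(a_*)^{j-l}=1$.

Let $\lambda(a_*)$ have order $\ell$, and put $u=re^{i\psi}$. Write the sum of the terms of $H$ at $a_*$ with $\ell\mid j-l$ as $r^{k+1}\chi(\psi)$. Adding up $\ell$ steps, we find, with a constant $c\neq0$,
\begin{align}
|T_a^\ell u|^2-r^2&=c\,r^{k+1}\bigl[\chi'(\psi)+O(r+|a-a_*|)\bigr],\label{eq:act}\\
\arg T_a^\ell u-\psi&=\ell\bigl(\omega(a)-\omega(a_*)\bigr)+O(r)\pmod{2\pi}.\label{eq:ang}
\end{align}
Suppose that $\chi$ is not constant. Choose a direction $e$ as in (R) along which $\chi'\neq0$. Take $\epsilon>0$ small, and then $s>0$ much smaller. By \eqref{eq:ang}, the point $T_a^\ell(P_a+se)$ lies on opposite sides of the ray $P_a+\R_+e$ for $a=a_*-\epsilon$ and $a=a_*+\epsilon$. For some intermediate $a$ it lies on the ray, and by (R) it equals $P_a+se$. This contradicts \eqref{eq:act}. Hence $\chi$ is constant and the claim follows.

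\emph{Step 2: a formal curve without poles.} Choose $U$ so small that $\omega$ is injective on it. Then $\omega(a)$ is real only for real $a$. We look for a series
\[
Y=(X,Z)=P_a+\sum_{k\ge1}Y_k(a)\zeta^k,\qquad T_a(Y(\zeta))=Y(\lambda\zeta),
\]
with $Y_1=(1,g'(a)/(1+\lambda))$. This equation is equivalent to \eqref{eq:XZ}. For $k\ge2$ it reads
\begin{equation}\label{eq:Yk}
\bigl(\lambda^k-DT_a(P_a)\bigr)Y_k=[\mathcal N_a(Y-P_a)]_k,
\end{equation}
where $\mathcal N_a$ is the nonlinear part of $T_a$ and $[\,\cdot\,]_k$ is the coefficient of $\zeta^k$. So $Y_k$ is meromorphic on $U$, and its poles can only be real.

On the other hand, complexify the normal form of Step~1, set $\bar u=0$ and rescale $u$. This gives a solution of \eqref{eq:Yk}, to any order, whose coefficients are analytic on $\mathcal J$. The solution is unique when $\lambda$ is not a root of unity. Hence every $Y_k$ is holomorphic on $U$.

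\emph{Step 3: convergence.} Let $\delta=|\operatorname{Im}\omega(a)|$. After shrinking $U$ we have $\delta\le1$, and the matrices $DT_a(P_a)$ are uniformly diagonalisable. For $k\ge2$ the numbers $|\lambda^k-\lambda^{\pm1}|$ are at least a constant times $\delta$. By \eqref{eq:Yk} and Cauchy's estimates for $\mathcal N_a$, the series $\sum\|Y_k\|\zeta^k$ is majorised by the solution of
\[
y=c_1\zeta+\frac{c_1y^2}{\delta(1-c_1y)},
\]
with $c_1$ independent of $a$. Rescaling $y$ and $\zeta$ by $\delta$ gives $\|Y_k\|\le(c_2/\delta)^k$.

Thus the subharmonic functions $k^{-1}\log\|Y_k(a)\|$ are bounded above by $\log(c_2/\delta)$, which is locally integrable on $U$. By the sub-mean-value inequality they are uniformly bounded above on a smaller disc. This proves convergence there.
\end{proof}

For the next lemma we use standard facts on closed polar sets \cite{Ran}. They do not disconnect domains, and they miss almost every circle with a given centre. They are removable for bounded holomorphic functions. Their preimages under non-constant holomorphic functions are polar, and their complements in $\C$ have no Green function. We also need two theorems in two variables.
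\begin{itemize}
\item \emph{Sadullaev--Chirka} \cite[Theorem 1]{SC}. Let $\phi$ be holomorphic on a bidisc $U\times\Delta$. Suppose that, for each $a$ in a non-polar subset of $U$, the function $\phi(a,\cdot)$ continues holomorphically to $\C$ minus a closed polar set. Then $\phi$ continues holomorphically to $(U\times\C)\setminus\Sigma$, where $\Sigma$ is closed and pluripolar.
\item \emph{Yamaguchi} \cite{Yam}, see also \cite[Chapter VII]{Aup}. Let $\Sigma'\subset U\times\C$ be closed, with pseudoconvex complement and with non-empty, uniformly bounded fibres $\Sigma'_a$. Then $\log\operatorname{cap}\Sigma'_a$ is subharmonic in $a$ or identically $-\infty$.
\end{itemize}

In the first theorem, \emph{every} fibre of $\Sigma$ can be taken to be polar. Indeed, take $\Sigma$ minimal, so that it misses $U\times\Delta$ and its complement is pseudoconvex. Apply the second theorem to the union of $U\times\{0\}$ with the image of $\Sigma$ under $\zeta\mapsto1/\zeta$, where $\zeta=0$ is the centre of $\Delta$. Almost all fibres of a pluripolar set are polar, so the capacity vanishes identically.

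\begin{lemma}\label{lem:rat}
In the setting of Lemma~\ref{lem:curve}, if $F$ is single-valued then it is rational.
\end{lemma}

\begin{proof}
For non-real $a$ we have $|\lambda|\neq1$. One of the relations $Y(\lambda^{\pm1}\zeta)=T_a^{\pm1}(Y(\zeta))$ then continues $Y$ from any disc centred at $0$ to a disc larger by a fixed factor. Each step requires us to remove only a relatively closed polar set, namely the preimage of $E\cup\{0\}$ under a non-constant function. So $Y(a,\cdot)$ continues to $\C$ minus a closed polar set. By the discussion above, the same holds for \emph{every} $a\in U$.

Fix a real $a\in U$ for which $\lambda$ is a root of unity. There is a domain $\Omega\ni0$ with polar complement, invariant under $\zeta\mapsto\lambda\zeta$, on which $X,Z$ are holomorphic and $X$ omits $E$. Equations \eqref{eq:XZ} hold on $\Omega$.

Exhaust $\Omega$ by smoothly bounded, relatively compact, invariant domains $\Omega_j\ni0$. Let $G_j$ and $\varpi_j$ be the Green function and the harmonic measure of $\Omega_j$ at $0$. Both are invariant, and $G_j\to\infty$ pointwise. For $\phi$ holomorphic on $\Omega$ put
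\[
m_j(\phi)=\int\log^+|\phi|\,d\varpi_j,\qquad
N_j(\phi,c)=\sum_{\zeta\in\Omega_j,\ \phi(\zeta)=c}G_j(\zeta),
\]
where the roots are counted with multiplicity. The Poisson--Jensen formula states that
\begin{equation}\label{eq:PJ}
N_j(\phi,c)=\int\log|\phi-c|\,d\varpi_j-\log|\phi(0)-c|,\qquad c\ne\phi(0).
\end{equation}
Taking for $c$ any value of $X$ other than $a$, we see that $m_j(X)\to\infty$. From \eqref{eq:XZ} and the invariance of $\varpi_j$ we get
\begin{equation}\label{eq:growth}
m_j(g\circ X)\le2m_j(Z)+O(1)\le2m_j(X)+O(1).
\end{equation}

Suppose that $g$ takes some value at three distinct points. Then there is a closed disc $\Delta'\not\ni g(a)$ carrying three disjoint branches $w_1,w_2,w_3$ of $g^{-1}$. Uniformly for $c\in\Delta'$,
\[
\sum_{i=1}^3N_j(X,w_i(c))\le N_j(g\circ X,c)\le m_j(g\circ X)+O(1).
\]
The area mean of $\log|\xi-w_i(c)|$ over $c\in\Delta'$ is $\log^+|\xi|+O(1)$, uniformly in $\xi\in\C$. Averaging and using \eqref{eq:PJ}, we obtain $3m_j(X)\le m_j(g\circ X)+O(1)$. This contradicts \eqref{eq:growth}.

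So $g$ takes each value at most twice. Let $c_0$ be a value with the largest number of preimages. Outside small discs around these preimages, $g$ omits a neighbourhood of $c_0$. Hence $1/(g-c_0)$ is bounded near $E\cup\{\infty\}$ and extends across this set. Thus $g$ is meromorphic on the sphere, and so rational.
\end{proof}

By a \emph{compact solution} we mean a compact Riemann surface $\Gamma$, possibly disconnected, with an automorphism $\iota$ and meromorphic functions $x,z$ such that $x$ is non-constant on each component and $x_n=x\circ\iota^n$, $z_n=z\circ\iota^n$ satisfy \eqref{eq:rec}.

\begin{lemma}\label{lem:count}
Let $g$ be a real rational function. If a compact solution exists for one value $C>0$, then $F$ is as in \eqref{eq:list} or $F=\tau/x$.
\end{lemma}

\begin{proof}
Each $x_n$ takes every value the same number $d$ of times. We repeatedly use
\[
z_0+z_1=g(x_0),\qquad x_{-1}=\frac{z_0^2+C}{x_0},\qquad x_1=\frac{z_1^2+C}{x_0}.
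\]

\emph{Case 1: $g$ has a finite pole.} Let $x_*$ be a pole of order $k$. At a point where $x_0=x_*$ with multiplicity $m$, one of $z_0,z_1$ has a pole of order at least $km$. Hence one of $x_{\pm1}$ has a pole of order at least $2km$, and at least $(2k+1)m$ if $x_*=0$.

The functions $x_{-1}$ and $x_1$ have only $2d$ poles between them. Therefore $g$ has exactly one finite pole, this pole is simple and non-zero, and $x_{\pm1}$ have poles only where $x_0=x_*$.

Shifting the index, we see that $x_{\pm1}=x_*$ at each pole of $x_0$. There $z_0$ and $z_1$ are $O(|x_0|^{1/2})$, so $g(\infty)$ is finite. At a zero of $x_0$, both $x_{\pm1}$ are finite, so $z_0,z_1\in\{\pm i\sqrt C\}$. Their sum $g(0)$ is real and hence vanishes. Thus $g=\kappa x/(1-x/x_*)$.

\emph{Case 2: $g$ is a polynomial.} Take a pole of $x_0$ of maximal order. By \eqref{eq:rec}, the poles of $z_0,z_1$ there have at most the same order. So $g=\alpha x+\tau$. It remains to exclude $\tau\ne0$ with $\alpha\notin\{0,\pm1\}$.

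Consider a zero of $x_0$ of order $m$. Since $z_0+z_1=\tau$ is real and non-zero there, $z_0^2+C$ and $z_1^2+C$ cannot both vanish. So one of $x_{\pm1}$ has a pole of order at least $m$. Let $\mathcal Z$ be the set of zeros at which this holds for $x_1$. Using the symmetry $(x_n,z_n)\mapsto(x_{-n},z_{1-n})$, we may assume that $\mathcal Z$ carries at least $d/2$ zeros, counted with multiplicity.

At a point of $\mathcal Z$ we have $z_1=o(x_1)$, and \eqref{eq:rec} gives in turn
\[
z_2\sim\alpha x_1,\quad x_2\sim\alpha^2x_1,\quad z_3\sim\alpha(\alpha^2-1)x_1,\quad x_3\sim(\alpha^2-1)^2x_1 .
\]
So each of $\iota\mathcal Z,\iota^2\mathcal Z,\iota^3\mathcal Z$ carries at least $d/2$ poles of $x$. These three sets are pairwise disjoint, because $\mathcal Z$ consists of zeros while $\iota\mathcal Z$ and $\iota^2\mathcal Z$ consist of poles. This gives $d\ge3d/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
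Assume (i). The invariants found in \cite{GL} are, respectively,
\[
J_++J_--\kappa J_3-\nu J_3^2,\qquad(J_++J_-\mp2J_3)\bigl((J_3-\tau)^2+C\bigr).
\]
This gives (ii), and (ii) implies (iii). At fixed $C>0$, both invariants satisfy $\partial_x^2I>0$. At $P_a$ their gradient vanishes, and their non-zero Hessian is invariant under a linear map with non-real multipliers $\lambda^{\pm1}$. So the Hessian is definite, and the small level curves give (iv).

Conversely, assume (iii) or (iv). If $\omega$ is constant, then $g^2=\rho x^2+c$. For $c\ne0$, such a function $g$ cannot be holomorphic on a small circle around a zero of $\rho x^2+c$. So $c=0$ and $F$ is constant.

If $\omega$ is not constant, Lemmas~\ref{lem:R}--\ref{lem:rat} show that $g$ is rational. Choose a real $a\in U$ for which $\lambda$ has finite order $\ell$. The $\ell$-periodic solutions of \eqref{eq:rec} with $C=C_a$ form an algebraic variety. It contains the arc
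\[
x_n=X(\lambda^n\zeta),\qquad z_n=Z(\lambda^n\zeta),
\]
along which no $x_n$ is constant. An irreducible component containing this arc therefore contains an irreducible algebraic curve on which no $x_n$ is constant. Let $\Gamma_0$ be the smooth compact model of that curve. Then $\Gamma_0\times\Z/\ell\Z$, with the shift of the index, is a compact solution. Lemma~\ref{lem:count} gives (i), since $F=\tau/x$ has no elliptic value.
\end{proof}

The theorem also controls the invariants of $\varphi_h$ that are not functions of the generators.

\begin{corollary}\label{cor:full}
Let $F$ be single-valued and not of the form \eqref{eq:list}. Then every real-analytic invariant of $\varphi_h$ near an elliptic circular orbit depends only on $\eta$. In particular, $\varphi_h$ is not Liouville integrable there with analytic invariants.
\end{corollary}

\begin{proof}
By \eqref{eq:fourier}, $K_0$ and all the $|K_n|^2$ are analytic invariants of \eqref{eq:assoc}. Since (iii) fails at every elliptic value, they depend only on $a$. At the fixed point, \eqref{eq:fourier} gives
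\[
(e^{in\Theta(a)}-1)K_n(P_a,a)=0 .
\]
As $\Theta$ is not constant, $K_n\equiv0$ for $n\neq0$. So $K$ depends only on $\eta$.

Functions of $\eta$ are invariant under the lower triangular matrices, so they Poisson commute with $J_-=x$. They are also independent of $x$. Hence at most $N-1$ of them can be independent and in involution.
\end{proof}

\begin{remark}
Lemma~\ref{lem:count} also yields the conjecture of \cite{GL} on polynomial invariants, with no assumption on the analytic continuation of $F$ or on elliptic values. Let $I$ be a polynomial invariant independent of $C$, and let $\tilde I$ be obtained from it by exchanging $J_\pm$. In the variables $(x,z,C)$, invariance reads $\tilde I(x,g(x)-z,C)=I(x,z,C)$. The degree in $z$ is positive, since an invariant depending only on $x$ and $C$ is a function of $C$. Comparing the two leading coefficients in $z$ shows that $g$ is rational. For generic $C>0$, the smooth compact model of a generic level curve of $I$ is then a compact solution.
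\end{remark}

\section{Maximally superintegrable systems}\label{sec:ms}

In this section $F$ is any real-analytic germ, and nothing is assumed about its continuation.

\begin{theorem}\label{thm:bertrand}
If $\varphi_h$ has $2N-1$ functionally independent real-analytic invariants near an elliptic circular orbit, then $F$ is constant.
\end{theorem}

\begin{remark}
A constant force gives the discrete Smorodinsky--Winternitz oscillator, which is MS \cite[Section 5.1]{GL}. So only one of the two cases of Bertrand's theorem \cite{Ber} survives. No discretisation of the Kepler--Coulomb system in the class \eqref{eq:map} can keep an elliptic circular orbit and be MS near it with analytic invariants. Orbit-preserving discretisations such as \cite{Cie} use a variable time step and lie outside this class.
\end{remark}

We need the first nonlinear corrections to the two frequencies. At an elliptic value put
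\begin{gather*}
\sigma=F(a)^2,\qquad w=1-\frac{\rho}{\sigma}=-\frac{aF'(a)}{F(a)},\\
\rho_1=a\rho'(a),\qquad\rho_2=a^2\rho''(a),\qquad D=\rho_1+(4-\rho)w .
\end{gather*}

\begin{lemma}\label{lem:twist}
Suppose that in formal coordinates with $x=a(1+u+v+\cdots)$ the map $T_a$ is $(u,v)\mapsto(e^{i\tilde\omega}u,e^{-i\tilde\omega}v)$, where $\tilde\omega=\omega+O(uv)$ is a series in $uv$. Let $\tilde\Theta$ be the part of $\theta$ that depends only on $uv$, and write
\[
2+2\cos\tilde\omega=\rho+\hat\rho\,uv+\cdots,\qquad2+2\cos2\tilde\Theta=\sigma+\hat\sigma\,uv+\cdots.
\]
If $\rho=1$, then $D=0$. If $\rho\neq1$, then
\begin{equation}\label{eq:twist}
\begin{aligned}
2\hat\rho&=\frac{D^2}{(\rho-1)(\rho-4)}+\frac{2\rho_1^2}{4-\rho}+\rho_2+(4-w)\rho_1-(4-\rho)w^2,\\
\hat\sigma&=\frac{2(4-\sigma)\rho_1}{4-\rho}.
\end{aligned}
\end{equation}
\end{lemma}

The computation is given in Appendix~\ref{app}.

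\begin{proof}[Proof of Theorem~\ref{thm:bertrand}]
Suppose that $F$, and hence $\Theta$, is not constant. At a generic point, the differentials of the invariants have a one-dimensional common kernel. Their restrictions to the three directions $(x,z,\vartheta)$ therefore have rank at least two. So there are a curve $\eta(a)$ and two invariants $K,K'$ which, in the form \eqref{eq:fourier}, are independent functions of $(x,z,\vartheta)$ for every $a$ in an interval. We shrink this interval so that $F'\ne0$ on it, that is, $w\ne0$.

\emph{Case 1: $\lambda$ is a constant root of unity, of order $\ell$.} If $K_n(\cdot,\cdot,a)\not\equiv0$, the lowest-order terms in \eqref{eq:fourier} show that $e^{in\Theta(a)}$ is a power of $\lambda$. For $n\neq0$ this happens only at isolated values of $a$. Hence $K$ and $K'$ do not depend on $\vartheta$, and they are independent invariants of $T_a$.

The map $T_a^\ell$ is tangent to the identity, so it is the time-one flow of a formal vector field. This field annihilates $K$ and $K'$, and hence it vanishes. Thus $T_a$ has finite order and is linearisable, and Lemma~\ref{lem:twist} applies with $\hat\rho=\rho_1=\rho_2=0$. If $\rho=1$, it gives $3w=0$. Otherwise it gives
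\[
0=2\hat\rho=-\frac{\rho(4-\rho)w^2}{\rho-1}.
\]
Both contradict $w\neq0$.

\emph{Case 2: all other forces.} Now $\lambda$ is a root of unity for at most countably many $a$. For every other $a$, Birkhoff's formal normal form and a formal shift of $\vartheta$ bring \eqref{eq:skew} to
\[
(u,v,\vartheta)\mapsto(e^{i\tilde\omega}u,\ e^{-i\tilde\omega}v,\ \vartheta+\tilde\Theta).
\]
Expand $K$ and $K'$ in terms $k_{mn}(uv)\,u^me^{in\vartheta}$, where $u^m$ stands for $v^{-m}$ if $m<0$. Some term with $(m,n)\neq(0,0)$ occurs, since otherwise $K$ and $K'$ would both be series in $uv$. Its invariance forces $m\tilde\omega+n\tilde\Theta$ to be a constant in $2\pi\Z$.

One choice of $m$, $n$ and this constant serves for uncountably many $a$. Since $\Theta$ is not constant, $m\neq0$. Putting $\phi=2\Theta$, we obtain real constants $\beta,\omega_0$ such that
\begin{equation}\label{eq:param}
\sigma=2+2\cos\phi,\qquad\rho=2+2\cos\omega,\qquad\omega=\beta\phi+\omega_0 .
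\end{equation}
For uncountably many $a$, the same relation holds between $\tilde\omega$ and $2\tilde\Theta$. At these values $\hat\rho=\dot\rho\,\hat\sigma$, where a dot denotes $d/d\sigma$.

Since $a\,d\sigma/da=2(\rho-\sigma)$, we have
\[
w=\frac{\sigma-\rho}{\sigma},\quad\rho_1=2\dot\rho(\rho-\sigma),\quad
\rho_2=4\ddot\rho(\rho-\sigma)^2+(4\dot\rho^2-6\dot\rho)(\rho-\sigma).
\]
Insert these expressions and \eqref{eq:twist} in $\hat\rho=\dot\rho\,\hat\sigma$, and divide by $\rho-\sigma\neq0$. The result is
\begin{equation}\label{eq:star}
(\rho-\sigma)\left[\frac{\bigl(2\dot\rho-(4-\rho)/\sigma\bigr)^2}{(\rho-1)(\rho-4)}+4\ddot\rho+\frac{2\dot\rho}{\sigma}-\frac{4-\rho}{\sigma^2}\right]=4\dot\rho^2-2\dot\rho .
\end{equation}
By \eqref{eq:param}, $\dot\rho=\beta\sin\omega/\sin\phi$, and both sides are meromorphic functions of $\phi$. So \eqref{eq:star} holds identically on $\C$. We show that this is impossible.

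At $\phi=\pi$, the function $\sigma$ has a double zero, while $\dot\rho$ and $\ddot\rho$ have poles of orders at most one and three. Multiplying \eqref{eq:star} by $\sigma^2(\rho-1)(\rho-4)$ and letting $\phi\to\pi$ gives $\rho^2(4-\rho)^2=0$. That is,
\begin{equation}\label{eq:pi}
\sin\omega=0\quad\text{at }\phi=\pi .
\end{equation}
Since $0<\rho<4$ at elliptic values, it follows that $b:=|\beta|>0$.

Next let $\phi\to i\infty$. Then $\rho$ and $\sigma$ tend to infinity, $\sigma\dot\rho/\rho\to b$ and $\sigma^2\ddot\rho/\rho\to b(b-1)$. The bracket in \eqref{eq:star} is asymptotic to $(4b^2-2b+1)\rho/\sigma^2$. Dividing \eqref{eq:star} by $\rho/\sigma$, we find
\[
\bigl(1-2b+o(1)\bigr)\frac\rho\sigma=(1-2b)^2+o(1).
\]
So either $b=1/2$, or $\rho/\sigma$ has the finite non-zero limit $1-2b$. As $|\rho/\sigma|\sim e^{(b-1)\operatorname{Im}\phi}$, the second alternative means that $b=1$ and $\rho=4-\sigma$.

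If $\rho=4-\sigma$, the left side of \eqref{eq:star} has a pole at $\sigma=3$, while the right side equals $6$.

If $b=1/2$, then \eqref{eq:pi} gives $\cos\omega=0$ at $\phi=0$. There $\rho=2$ and $\sigma=4$, the function $\dot\rho$ has a simple pole, and $\ddot\rho$ has a triple pole. The left side of \eqref{eq:star} then has a triple pole and the right side a double pole.

Both alternatives are excluded, so $F$ is constant.
\end{proof}

\section{Study of the power-law forces}\label{sec:power}

The St\"ormer--Verlet scheme for a central acceleration proportional to $|\bq|^{-k}\bq$ has the force
\begin{equation}\label{eq:power}
F(x)=2-\gamma x^{-k/2},\qquad\gamma\neq0 .
\end{equation}
The Kepler--Coulomb system is the case $k=3$, $\gamma>0$, for which every $a>(\gamma/2)^{2/3}$ is an elliptic value. For odd $k$ the force is not single-valued, but the method still applies.

\begin{proposition}\label{prop:power}
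For every integer $k\ne0$, conditions \textup{(iii)} and \textup{(iv)} fail at every elliptic value of \eqref{eq:power}, and the conclusion of Corollary~\ref{cor:full} holds.
\end{proposition}

\begin{proof}
For even $k$ this follows from Section~\ref{sec:class}. Let $k$ be odd, and suppose that (iii) or (iv) holds. The function $\omega$ is not constant, because $g^2$ is not of the form $\rho x^2+c$. So Lemmas~\ref{lem:R} and \ref{lem:curve} apply.

Choose a real $a\in U$ for which $\lambda$ has \emph{odd} order $\ell$, and add the unknowns $r_n=\sqrt{x_n}$. As in the proof of Theorem~\ref{thm:main}, we obtain an $\ell$-periodic solution of \eqref{eq:rec} in meromorphic functions $r_n,z_n$ on a compact Riemann surface. Here $x_n=r_n^2$ is non-constant and $g(x_n)=2x_n-\gamma r_n^{2-k}$.

Take a pole of maximal order among those of all the $x_n$, say a pole of $x_0$. At that point the limits
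\[
\alpha_n=\lim x_n/x_0,\qquad\beta_n=\lim z_n/x_0
\]
are finite, and $\beta_n^2=\alpha_{n-1}\alpha_n$. For $k<0$ this already contradicts $z_0+z_1=g(x_0)$.

For $k>0$ we have $\beta_n+\beta_{n+1}=2\alpha_n$ whenever $\alpha_n\ne0$. Put $c=\beta_1-1$. By induction in both directions, $\alpha_n=(1+nc)^2$ until a zero is reached. In at least one direction no zero is reached, so periodicity forces $c=0$. Hence $x_n\sim z_n\sim x_0$ for all $n$.

Choose signs so that $s_n=\pm r_n\sim r_0$. Then $z_n=s_{n-1}s_n-(C/2+o(1))r_0^{-2}$. Dividing the first equation of \eqref{eq:rec} by $s_n$, we get
\[
s_{n+1}-2s_n+s_{n-1}=(C+o(1))\,r_0^{-3}-(\pm\gamma+o(1))\,r_0^{1-k}.
\]
Summing over a period gives
\[
(\ell C+o(1))\,r_0^{-3}=(j\gamma+o(1))\,r_0^{1-k},
\]
where $j$ is a sum of $\ell$ signs and hence is odd. Both coefficients are non-zero and $k\neq4$, which is a contradiction.

Finally, the proof of Corollary~\ref{cor:full} uses only that (iii) fails at every elliptic value and that $F$ is not constant.
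\end{proof}

\section{Conclusions}\label{sec:concl}

We have classified the single-valued forces for which \eqref{eq:map} is integrable near an elliptic circular orbit. Among all analytic forces, we have shown that only the oscillator is MS near such an orbit. Table~\ref{tab} collects the results. In particular, the two nonlinear QMS families have no further independent analytic invariant there. No transcendental meromorphic force is locally integrable, and neither is the St\"ormer--Verlet discretisation of the Kepler--Coulomb system.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Force $F(x)$ & Status with analytic invariants\\
\midrule
$\kappa$ & MS\\
$\kappa/(1-\nu x)$, $\nu\neq0$ & QMS, not MS\\
$\pm1+\tau/x$, $\tau\neq0$ & QMS, not MS\\
any other single-valued force & not Liouville integrable\\
$2-\gamma x^{-k/2}$, $k\in\Z\setminus\{0\}$, $\gamma\neq0$ & not Liouville integrable\\
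any other analytic force & not MS\\
\bottomrule
\end{tabular}
\caption{The system \eqref{eq:map} near an elliptic circular orbit.}
\label{tab}
\end{table}

We have not decided Liouville integrability for the forces in the last row, whose continuations have branch points or non-polar singular sets. When $\omega$ is not constant, Lemmas~\ref{lem:R} and \ref{lem:curve} still hold for them, but the continuation argument of Lemma~\ref{lem:rat} does not. It would also be natural to try the method on the $\mathfrak h_6$ systems of \cite{DG}.

\appendix
\section{Explicit form of the frequency corrections}\label{app}

We prove Lemma~\ref{lem:twist}. Dividing $x,z,g,L$ by $a$ leaves $F$, $\rho$ and $\theta$ unchanged, so we may take $a=1$. Below, $F$ stands for $F(1)$.

Let $\mu=e^{i\tilde\omega/2}$ and $f^\pm(u,v)=f(\mu^{\pm1}u,\mu^{\mp1}v)$. With $X=x$ and $Z=z^+$, equations \eqref{eq:rec} become
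\begin{equation}\label{eq:half}
Z^++Z^-=g(X),\qquad X^+X^-=Z^2+C .
\end{equation}
Write $\mu+\mu^{-1}=c+\hat c\,uv+\cdots$, so that $c^2=\rho$ and $\hat\rho=2c\hat c$. The terms we need are
\begin{align*}
X&=1+u+v+A_0uv+A_2u^2+A_3u^2v+\cdots,\\
FZ&=\sigma/2+c(u+v)+B_0uv+B_2u^2+B_3u^2v+\cdots.
\end{align*}
Put $g_j=Fg^{(j)}(1)$. Differentiating $gg'=x\rho$ and using $\rho/\sigma=1-w$, we get
\[
g_1=\rho,\qquad g_2=\rho_1+\rho w,\qquad g_3=2\rho_1+\rho_2-3(1-w)g_2 .
\]

The coefficients of $u^2$ and $uv$ in \eqref{eq:half} give
\begin{align*}
(\rho-2)B_2&=\rho A_2+g_2/2,& B_2&=(\rho-2)A_2+w,\\
2B_0&=\rho A_0+g_2,& B_0&=2A_0+\rho-4+2w .
\end{align*}
Hence
\[
2(\rho-1)(\rho-4)A_2=D,\qquad A_0=2-w+\frac{\rho_1}{4-\rho},\qquad B_0=\rho+\frac{2\rho_1}{4-\rho}.
\]
In particular, $D=0$ if $\rho=1$.

The coefficients of $u^2v$ give
\begin{align*}
cB_3+c\hat c&=\rho A_3+g_2(A_0+A_2)+g_3/2,\\
cA_3+\hat c+cA_0+c(\rho-3)A_2&=B_3+2c(B_0+B_2)/\sigma .
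\end{align*}
Adding $c$ times the second equation to the first eliminates $A_3$ and $B_3$. Substituting $B_0=(\rho A_0+g_2)/2$ and $B_2=(\rho-2)A_2+w$, we find
\[
\hat\rho=\rho_1A_0+\bigl[D-(\rho-1)(\rho-4)\bigr]A_2+\frac{g_3}2+(1-w)(g_2+2w).
\]
With the values of $A_0$, $A_2$, $g_2$ and $g_3$ above, this is the first formula of \eqref{eq:twist}.

Finally, the operation $f\mapsto f^+$ does not change the part of a series that depends only on $uv$. So $\tilde\Theta$ is that part of $\operatorname{arccot}(Z/L)$. At $z=F/2$ we have $z^2+L^2=1$, and the first two derivatives of $\operatorname{arccot}(z/L)$ are $-L$ and $FL$. The coefficient of $uv$ in $\tilde\Theta$ is therefore $-(L/F)(B_0-\rho)$. Multiplying by $d\sigma/d\Theta=-4FL$ and using $4L^2=4-\sigma$ gives $\hat\sigma=(4-\sigma)(B_0-\rho)$. This is the second formula of \eqref{eq:twist}. \qed

\end{document}
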